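\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\bS}{\overline{\Sigma}}
\DeclareMathOperator{\Index}{index}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}

\title{On the index of $\Delta-aK$ and of anisotropic minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that on a complete oriented surface, the index of $\Delta-aK+W$, with $a>\frac14$ and $W\geq0$, is bounded from below by a linear function of the genus, the number of ends and the integral of $W$. The threshold $\frac14$ is sharp. This gives a quantitative form, with an absolute constant, of Fischer-Colbrie's finiteness theorem in three-manifolds of non-negative scalar curvature. We also bound the index of an anisotropic minimal surface from below by a multiple of its total curvature, for a class of integrands which includes all those of ellipticity ratio less than $8$.
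\end{abstract}
\maketitle

\section{Introduction}

The second variation of a geometric functional on a surface $\Sigma$ can often be compared, by means of the Gauss equation, with an intrinsic operator
\[
L=\Delta-aK+W.
\]
Here $K$ is the Gauss curvature, $a>0$ is a constant and $W\geq 0$. The value of $a$ depends on the problem:
\begin{itemize}
\item For a minimal surface in $\RR^3$, we have $a=2$.
\item For a minimal surface in a three-manifold of non-negative scalar curvature, $a=1$.
\item For a critical point of an anisotropic area functional in $\RR^3$ with ellipticity ratio $\Lambda$, we may take $a=2/\Lambda$.
\end{itemize}
It is therefore natural to ask what the index of $L$ says about the topology of $\Sigma$.

The qualitative answer is well understood. Fischer-Colbrie \cite{FC} showed that for $a\geq1$, a complete surface on which $L$ has finite index is conformal to a closed surface with finitely many punctures. After work of Kawai \cite{Kaw}, Castillon \cite{Cas}, Meeks--P\'erez--Ros \cite{MPR} and B\'erard--Castillon \cite{BC}, this is known for all $a>\frac14$. The hyperbolic plane shows that it fails for $a\leq\frac14$. These arguments discard a compact set carrying the index, and so they do not bound the genus or the number of ends in terms of the index.

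Quantitative results are available in several special situations:
\begin{itemize}
\item For two-sided minimal surfaces in $\RR^3$ of genus $g$ with $r$ ends, Ros \cite{Ros06} proved that the index is at least $\frac23g$, and Chodosh--Maximo \cite{CM16} that it is at least $\frac23(g+r)-1$. The linear bound in terms of total curvature conjectured by Grigor'yan--Netrusov--Yau \cite{GNY} was obtained in \cite{CM16,CM23}. These proofs rest on an identity for harmonic $1$-forms which is special to the area functional in flat space.
\item On a closed surface, $\Index(\Delta+V)\geq C^{-1}\int V$, by \cite{GNY} for $V\geq0$ and by Grigor'yan--Nadirashvili--Sire \cite{GNS} in general. Here $C$ grows with the genus, which cancels the growth of $\int V$ when $V=-aK$.
\item Hassannezhad \cite{Has} proved that the Laplace eigenvalues of a closed surface satisfy $\lambda_k\cdot\area\leq C(g+k)$. This yields a linear bound when $K<0$ and $a$ is large. For the first eigenvalue, Ros \cite{Ros23} showed that the coefficient of $g$ is asymptotically at most $3.06\pi$.
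\item For closed embedded minimal surfaces in a fixed closed three-manifold of positive scalar curvature, Chodosh--Ketover--Maximo \cite{CKM} bounded the genus and area in terms of the index, by a compactness argument. Song \cite{Song} proved a linear bound for the genus, with a constant depending on the ambient manifold and on an area bound.
\end{itemize}

Our main result is a linear bound in the whole range where the qualitative theorem holds. All surfaces in this paper are smooth, connected, oriented and without boundary. A closed surface has $r=0$ ends.

\begin{theo}\label{theo:main}
For every $a>\frac14$ there is $c(a)>0$ with the following property. Suppose that $\Sigma$ is a complete surface, $W\geq0$ is smooth, and $L=\Delta-aK+W$ has finite index. Then $\Sigma$ has finite genus $g$ and finitely many ends $r$, and
\[
\Index(L)\geq c(a)\left(g+r+\int_\Sigma W\right)-1.
\]
\end{theo}

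No assumption is made on the sign or the integrability of $K$.

\begin{rema}
The theorem is false for $a\leq\frac14$, even for closed surfaces. On a hyperbolic surface, the index of $\Delta-aK$ is the number of Laplace eigenvalues less than $a$. Along a tower of normal covers whose injectivity radii tend to infinity, the number of eigenvalues in $[0,\frac14]$ is $o(g)$, by DeGeorge--Wallach \cite{DW}. For $a<\frac14$ there are even examples of unbounded genus and index $1$, by Hide--Magee \cite{HM}.
\end{rema}

Taking $a=1$, we obtain a quantitative version of Fischer-Colbrie's theorem. We write $S$ for the shape operator, $H=\tr S$, and $\mathring S$ for the trace-free part of $S$.

\begin{coro}\label{coro:scal}
There is an absolute constant $C$ with the following property. Let $\Sigma$ be a complete two-sided immersed surface of constant mean curvature $H$ in a three-manifold $N$, with $\Scal_N+\frac32H^2\geq0$ along $\Sigma$. If the Jacobi operator of $\Sigma$ has finite index, then
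\[
g+r+\int_\Sigma\left(\Scal_N+\tfrac32H^2+|\mathring S|^2\right)\leq C\,(\Index(\Sigma)+1).
\]
\end{coro}
\begin{proof}
By the Gauss equation, the Jacobi operator $\Delta+|S|^2+\Ric_N(\nu,\nu)$ equals $\Delta-K+W$ with $2W=\Scal_N+\frac32H^2+|\mathring S|^2$.
\end{proof}

Our second result concerns the functional $\int_\Sigma F(\nu)$, where $\nu$ is the unit normal and $F$ is a smooth positive function on $\SS^2$. We assume that $F$ is \emph{elliptic}, meaning that $A=\nabla^2_{\SS^2}F+F\,\mathrm{Id}$ is positive definite. Critical points are called \emph{$F$-minimal}; they have $K\leq0$. Set
\[
\theta(F):=\frac{8\overline F}{\max_{\SS^2}\sqrt{\det A}},\qquad\text{where}\quad \overline F:=\frac1{4\pi}\int_{\SS^2}F.
\]
For the area functional, $\theta=8$.

\begin{theo}\label{theo:aniso}
Let $\Sigma$ be a complete immersed $F$-minimal surface of finite total curvature in $\RR^3/G$, where $G$ is a discrete (possibly trivial) group of translations. If $\theta(F)>1$, then
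\[
\Index(\Sigma)\geq c\left(-\frac1{4\pi}\int_\Sigma K\right)\geq c\left(g-1+\frac r2\right),
\]
where $c>0$ depends only on $\theta(F)$. For every elliptic $F$, we have
\[
-\theta(F)\int_\Sigma K\leq C\,(\Index(\Sigma)+g)
\]
with an absolute constant $C$.
\end{theo}

The \emph{ellipticity ratio} $\Lambda$ is the quotient of the largest and the smallest eigenvalue attained by $A$ on $\SS^2$. Since $\tr A$ has mean value $2\overline F$, we have $\theta(F)\geq 8/\Lambda$. The condition $\theta(F)>1$ is weaker than $\Lambda<8$, because it involves no pointwise lower bound for $A$. When $\Lambda<8$, there is no need to assume finite total curvature.

\begin{coro}
If $\Lambda<8$, every complete immersed $F$-minimal surface in $\RR^3/G$ satisfies
\[
\Index(\Sigma)\geq -c(\Lambda)\int_\Sigma K.
\]
\end{coro}
\begin{proof}
We may assume that the index is finite. By the second variation formula \eqref{eq:second-var} below, $\Delta-\frac2\Lambda K$ then has finite index. Fix $a\in(\frac14,\frac2\Lambda)$ and apply Theorem \ref{theo:main} with $W=(\frac2\Lambda-a)|K|$ to see that $\Sigma$ has finite total curvature. Now apply Theorem \ref{theo:aniso}; its proof uses only a lower bound for $\theta(F)$.
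\end{proof}

\begin{rema}
Two questions are not settled here.
\begin{itemize}
\item Does the first inequality in Theorem \ref{theo:aniso} hold for every elliptic integrand? Our argument gives nothing about the genus when $\theta(F)\leq1$.
\item What is the best constant $c(a)$? The proof gives $c(a)\geq\exp\big(-C(a-\frac14)^{-1/2}\big)$ for $a$ close to $\frac14$. For minimal surfaces in $\RR^3$, our constant is much worse than those of \cite{Ros06,CM16}.
\end{itemize}
\end{rema}

\subsection{Outline of the paper}
In Section \ref{sec:finite}, we recall the structure theory for operators of finite index, and replace $L$ by an operator $\Delta+V$ with $V$ integrable. This costs no index, and $\int V$ still accounts for the ends. In Section \ref{sec:nonneg}, we fill in the punctures and make the potential non-negative. In Section \ref{sec:test}, we construct a family of test functions from a slowly decaying function on the hyperbolic plane. Their average second variation can be estimated sharply, and only a bounded amount of it is lost to each negative eigenvalue. Theorems \ref{theo:main} and \ref{theo:aniso} are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}.

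\section{Operators of finite index}\label{sec:finite}

For a locally bounded function $V$ on a Riemannian surface $\Sigma$, we write
\[
Q_V(f):=\int_\Sigma|\nabla f|^2-Vf^2.
\]
Throughout, $C$ denotes an absolute constant which may change from line to line, and $t_+=\max\{t,0\}$.

\begin{defi}
The \emph{index} of $\Delta+V$ is the supremum of the dimensions of the subspaces of $C^\infty_c(\Sigma)$ on which $Q_V$ is negative definite. We say that $\Sigma$ has \emph{finite conformal type} if it is conformal to a closed surface $\bS$ with a finite (possibly empty) set removed.
\end{defi}

The index depends only on the conformal class and on the measure $V\,dA$, and it is non-decreasing in $V$. If $\Sigma$ is closed and $V$ is bounded, it is the number of negative eigenvalues of $-\Delta-V$, and test functions may be taken in $H^1(\Sigma)$.

We use two known results. First, if $V$ is smooth and $\Delta+V$ has finite index on a complete non-compact surface, then there is a smooth positive function $u$ with $\Delta u+Vu=0$ outside of a compact set; see \cite[Proposition 1]{FC} and \cite{Dev}. The second is the following.

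\begin{theo}[{B\'erard--Castillon \cite[Theorem 1.1]{BC}}]\label{theo:BC}
Let $\Sigma$ be complete and non-compact, let $b>\frac14$, and let $Y$ be a locally integrable function with $Y_+$ integrable. Suppose that $\int_\Sigma|\nabla f|^2+(bK+Y)f^2\geq0$ for all $f\in C^\infty_c(\Sigma)$. Then $\Sigma$ has finite conformal type, $Y$ is integrable, and
\[
2\pi b\,\chi(\Sigma)+\int_\Sigma Y\geq0.
\]
\end{theo}

The potential $W-aK$ need not be integrable. The next proposition trades it for one that is.

\begin{prop}\label{prop:ends}
Under the assumptions of Theorem \ref{theo:main}, $\Sigma$ has finite conformal type and $W$ is integrable. For every $\epsilon>0$ there is a smooth integrable function $V$ with
\[
\Index(\Delta+V)\leq\Index(L)\qquad\text{and}\qquad\int_\Sigma V\geq\int_\Sigma W-2\pi a\,\chi(\Sigma)-\epsilon.
\]
\end{prop}
\begin{proof}
Set $V_0=W-aK$. If $\Sigma$ is closed, take $V=V_0$ and use Gauss--Bonnet. Assume that $\Sigma$ is non-compact. Call a smooth function $v$ \emph{admissible} if
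\[
Z_v:=V_0+\Delta v+|\nabla v|^2
\]
has compact support. With $u$ as above, $\log u$ is admissible.

Let $v$ be admissible, and fix $s\in(\frac1{4a},1)$. We compute
\[
\Delta e^{sv}=(saK+Y)e^{sv},\qquad Y:=s\left(Z_v-W-(1-s)|\nabla v|^2\right).
\]
An operator with a positive solution is non-negative, and $Y_+$ has compact support. So Theorem \ref{theo:BC} applies with $b=sa$. It shows that $\Sigma$ has finite conformal type, that $W$ and $|\nabla v|^2$ are integrable, and that
\begin{equation}\label{eq:Z}
\int_\Sigma Z_v\geq\int_\Sigma W-2\pi a\,\chi(\Sigma).
\end{equation}

Next, we find admissible functions of small Dirichlet energy. Let $v=\log u$, and choose conformal coordinates $(t,\vartheta)\in[0,\infty)\times\SS^1$ on each end. Let $\zeta$ be a smooth function with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. On each end, set
\[
v_n:=\zeta(t-n)\,(v-m_n),
\]
where $m_n$ is the mean of $v$ over $[n,n+1]\times\SS^1$ in that end, with respect to $dt\,d\vartheta$. Set $v_n=0$ elsewhere. Far out in each end, $v_n-v$ is constant, so $v_n$ is admissible. By the Poincar\'e inequality on $[n,n+1]\times\SS^1$ and conformal invariance,
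\[
\int_\Sigma|\nabla v_n|^2\leq C\int_{\{t\geq n\}}|\nabla v|^2\to0.
\]

For $f\in C^\infty_c(\Sigma)$ and $\delta>0$, integration by parts gives
\begin{align*}
Q_{V_0}(f)&=\int_\Sigma|\nabla f|^2-Z_{v_n}f^2+|\nabla v_n|^2f^2-2f\langle\nabla f,\nabla v_n\rangle\\
&\leq(1+\delta)\,Q_V(f),\qquad\text{where}\quad V:=\frac{Z_{v_n}-(1+\delta^{-1})|\nabla v_n|^2}{1+\delta}.
\end{align*}
Thus $\Index(\Delta+V)\leq\Index(L)$, and $V$ is integrable. We conclude from \eqref{eq:Z}, applied to $v_n$, by taking first $\delta$ small and then $n$ large.
\end{proof}

\section{Non-negative potentials}\label{sec:nonneg}

In this section, $\bS$ is a closed surface with a smooth metric, $P\subset\bS$ is finite, and $\Sigma=\bS\setminus P$. We first fill in the punctures.

\begin{lemm}\label{lemm:fill}
Let $V$ be locally bounded and integrable on $\Sigma$, and suppose that $\Delta+V$ has index at most $k$ on $\Sigma$. For every $\epsilon>0$ there is $V'\in L^\infty(\bS)$ such that $\Delta+V'$ has index at most $k$ on $\bS$, and $\int V'\geq\int V-\epsilon$.
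\end{lemm}
\begin{proof}
Truncating $V$ from above does not raise the index and changes the integral by as little as we like. So we may assume that $V$ is bounded from above. Write $V=V_+-V_-$, let $V_j=\max\{V,-j\}\geq V$, and fix $\eta>0$. It suffices to show that $\Delta+V_j-\eta$ has index at most $k$ on $\bS$ for some $j$.

If not, then for each $j$ there are $L^2$-orthonormal functions $f_{j,0},\dots,f_{j,k}\in H^1(\bS)$ such that every $f$ of unit $L^2$-norm in their span satisfies
\[
\int|\nabla f|^2+\min\{V_-,j\}f^2\leq\int V_+f^2-\eta.
\]
These functions are bounded in $H^1$. Along a subsequence they converge weakly in $H^1$, strongly in $L^2$ and almost everywhere. By lower semicontinuity and Fatou's lemma, the limits span a $(k+1)$-dimensional subspace of
\[
\mathcal H:=H^1(\bS)\cap L^2(V_-\,dA)
\]
on which $Q_V$ is negative definite.

Now, $Q_V$ is continuous on $\mathcal H$, and $C^\infty_c(\Sigma)$ is dense in $\mathcal H$. Indeed, bounded functions are dense by truncation. A bounded function is the limit of its products with logarithmic cutoff functions vanishing near $P$. These products can be mollified, since $V$ is locally bounded on $\Sigma$. Hence the index on $\Sigma$ exceeds $k$, a contradiction.
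\end{proof}

The following reduction, and the idea of proving it by maximizing the integral of the potential, are due to Grigor'yan--Nadirashvili--Sire \cite{GNS}. We include a proof of the form that we need.

\begin{lemm}\label{lemm:GNS}
Let $V\in L^\infty(\bS)$ with $\Index(\Delta+V)\leq k$. There is $U\in L^\infty(\bS)$ with $U\geq0$, $\Index(\Delta+U)\leq k$ and $\int U\geq\int V$.
\end{lemm}
\begin{proof}
Fix $T>\|V\|_{L^\infty}$. The index is lower semicontinuous under weak-$*$ convergence of the potential. So the set of $U$ with $|U|\leq T$ and $\Index(\Delta+U)\leq k$ is weak-$*$ compact. Let $U$ maximize $\int U$ over this set. We show that $U\geq0$.

Let $u_1,\dots,u_m$ be a basis of $E=\ker(\Delta+U)$, where possibly $m=0$. These functions are in $W^{2,p}$ for every $p<\infty$. Consider the convex set $\mathcal C=\{U'-U:|U'|\leq T\}$. We claim that no $Z\in\mathcal C$ has both $\int Z>0$ and the matrix $(-\int Zu_iu_j)$ positive definite. Suppose that $Z$ does. Write $f=e+p$, with $e\in E$ and $p$ in the positive spectral subspace of $-\Delta-U$. For some $\alpha_0,\beta_0>0$ and all small $t>0$,
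\[
Q_{U+tZ}(f)\geq\alpha_0\|p\|^2+t\alpha_0\|e\|^2-t\beta_0\left(\|e\|\|p\|+\|p\|^2\right)\geq0,
\]
with norms in $L^2$. Such $f$ form a subspace of codimension at most $k$. Thus $U+tZ$ is a competitor with a larger integral, which proves the claim.

By the separation theorem for convex sets, there are a number $\alpha\geq0$ and a positive semidefinite matrix $(p_{ij})$, not both zero, such that
\[
\int(\alpha-\rho)Z\leq0\quad\text{for all }Z\in\mathcal C,\qquad\text{where}\quad\rho:=\sum p_{ij}u_iu_j.
\]
Therefore $U=T$ almost everywhere on $\{\rho<\alpha\}$, and $U=-T$ almost everywhere on $\{\rho>\alpha\}$. Diagonalizing, we write $\rho=\sum w_i^2$ with $w_i\in E$, so that
\begin{equation}\label{eq:rho}
\tfrac12\Delta\rho=\sum|\nabla w_i|^2-U\rho.
\end{equation}
In particular, $\Delta\rho>0$ almost everywhere on the open set $\{\rho>\alpha\}$. Since
\[
\int(\rho-\alpha)_+\Delta\rho=-\int|\nabla(\rho-\alpha)_+|^2\leq0,
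\]
this set is empty. It follows that $\alpha>0$, for otherwise $\rho\equiv0$ and $(p_{ij})=0$. Finally, $\Delta\rho=0$ almost everywhere on $\{\rho=\alpha\}$, so \eqref{eq:rho} gives $U\geq0$ there as well.
\end{proof}

\section{Test functions from the hyperbolic plane}\label{sec:test}

The goal of this section is the following conformally invariant estimate. The essential point is that the coefficient of the genus tends to $\pi$ as $R\to\infty$.

\begin{prop}\label{prop:conformal}
Let $\Sigma$ have finite conformal type and genus $g$. Let $V$ be locally bounded and integrable, with $\Index(\Delta+V)\leq k$. Then for every $R\geq1$,
\[
\int_\Sigma V\leq4\pi\left(\frac14+\frac{\pi^2}{R^2}\right)(g-1)_++Ce^{2R}k.
\]
\end{prop}

We give $\bS$ the conformal metric of constant curvature. We normalize it to have curvature $-1$ if $g\geq2$, and diameter less than $1$ if $g\leq1$. Distances, balls and areas in this section refer to this metric. By Lemmas \ref{lemm:fill} and \ref{lemm:GNS}, it is enough to prove the proposition on $\bS$, for a bounded potential $U\geq0$. We write $\mu=U\,dA$.

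The curvature is at least $-1$. Let $v(t)=2\pi(\cosh t-1)$. By Bishop--Gromov comparison, balls of radius $t$ have area at most $v(t)$, and
\begin{equation}\label{eq:pack}
\text{a $\delta$-separated subset of a ball of radius $t$ has at most }\frac{v(2t+\delta/2)}{v(\delta/2)}\text{ points.}
\end{equation}
No lower bound for the injectivity radius is needed.

We first treat the places where $\mu$ is concentrated. Here we use the method of Korevaar \cite{Kor} locally in the constant curvature metric, as Hassannezhad does in \cite{Has}. The tool is \cite[Theorem 1.1]{GNY}, which states the following. Let $X$ be a compact metric space in which every ball can be covered by $N$ balls of half the radius, and let $\mu$ be a finite non-zero non-atomic Radon measure on $X$. Then for each $n$ there are annuli
\[
A_i=\{r_i\leq d(\cdot,a_i)<R_i\},\qquad i=1,\dots,n,
\]
with $\mu(A_i)\geq c(N)\mu(X)/n$, such that the sets $2A_i=\{r_i/2\leq d(\cdot,a_i)<2R_i\}$ are disjoint.

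\begin{lemm}\label{lemm:local}
There is an absolute constant $T$ such that if $\mu(B_1(x))\geq nT$, then $Q_U$ is negative definite on an $n$-dimensional space of Lipschitz functions supported in $B_3(x)$.
\end{lemm}
\begin{proof}
Let $X$ be the closed ball of radius $3$ about $x$, with the restricted distance. It has the covering property with an absolute constant $N$. For radii $t\leq12$ this follows from \eqref{eq:pack} with $\delta=t/2$, and for larger radii one ball suffices. Apply the theorem just quoted to the restriction of $\mu$ to $B_1(x)$.

Let $\xi_i$ be the piecewise linear function of $d(\cdot,a_i)$ which is $1$ on $[r_i,R_i]$ and decreases to $0$ at $r_i/2$ and at $2R_i$. (The inner transition is omitted if $r_i=0$.) Since
\[
\area(X\cap B_t(a_i))\leq v(\min\{t,6\})\leq Ct^2,
\]
we have $\int_X|\nabla\xi_i|^2\leq C$. Let $f_i=\eta\,\xi_i$, where $\eta=\min\{1,(2-d(\cdot,x))_+\}$. The sets $\{f_i\neq0\}$ are disjoint, and
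\[
\int|\nabla f_i|^2\leq C,\qquad\int f_i^2\,d\mu\geq c(N)T.
\]
So $Q_U(f_i)<0$ for all $i$ if $T$ is large enough.
\end{proof}

\begin{coro}\label{coro:split}
There is a set $\Omega\subset\bS$ such that $\mu(\Omega)\leq Ck$, and
\[
\mu(B_R(y)\setminus\Omega)\leq Ce^{2R}\qquad\text{for all }y\in\bS\text{ and }R\geq1.
\]
\end{coro}
\begin{proof}
Let $\{x_i\}$ be a maximal $1$-separated set, so that the balls $B_i=B_1(x_i)$ cover $\bS$. By \eqref{eq:pack}, we may divide the points $x_i$ into at most $C$ classes, each of which is $6$-separated. Within one class the balls $B_3(x_i)$ are disjoint, so Lemma \ref{lemm:local} gives $\sum\lfloor\mu(B_i)/T\rfloor\leq k$.

Let $\Omega$ be the union of the $B_i$ with $\mu(B_i)\geq T$. For these balls, $\mu(B_i)\leq2T\lfloor\mu(B_i)/T\rfloor$, and hence $\mu(\Omega)\leq Ck$. The set $B_R(y)\setminus\Omega$ is covered by balls $B_i$ with $\mu(B_i)<T$ and $x_i\in B_{R+1}(y)$. By \eqref{eq:pack}, there are at most $Ce^{2R}$ of them.
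\end{proof}

To handle the rest of $\mu$, we measure the negative part of the quadratic form using eigenfunctions which are orthonormal with respect to the potential.

\begin{lemm}\label{lemm:weighted}
Let $U'\geq0$ be bounded and not almost everywhere zero, let $\mu'=U'dA$, and let $l=\Index(\Delta+U')$. There are $L^2(\mu')$-orthonormal functions $\psi_1,\dots,\psi_l$ such that
\[
Q_{U'}(f)\geq-\sum_{j=1}^l\left(\int f\psi_j\,d\mu'\right)^2\qquad\text{for all }f\in H^1(\bS).
\]
\end{lemm}
\begin{proof}
Give $H^1(\bS)$ the equivalent inner product $(f,f')=\int\langle\nabla f,\nabla f'\rangle+\int ff'\,d\mu'$. The formula $(Bf,f')=\int ff'\,d\mu'$ defines a compact self-adjoint operator with $0\leq B\leq1$, and $Q_{U'}(f)=((1-2B)f,f)$. So $B$ has exactly $l$ eigenvalues $\beta_j>\frac12$, with orthonormal eigenvectors $e_j$. The functions $\psi_j=e_j/\sqrt{\beta_j}$ are orthonormal in $L^2(\mu')$, and
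\[
Q_{U'}(f)\geq-\sum_j(2\beta_j-1)(f,e_j)^2=-\sum_j\frac{2\beta_j-1}{\beta_j}\left(\int f\psi_j\,d\mu'\right)^2.
\]
Since $\beta_j\leq1$, the coefficients are at most $1$.
\end{proof}

Our test functions decay like $e^{-t/2}$ in the hyperbolic distance $t$. This is the rate of the holomorphic half-differential $\sqrt{dz}$ on the Poincar\'e disk, which just fails to be square integrable. Transplanting radial functions from $\HH^2$ goes back to Cheng \cite{Cheng}, and pushing a function down from a cover by its $\ell^2$-norm over the fibers is a standard device (cf.\ \cite{Brooks}).

\begin{lemm}\label{lemm:family}
Suppose that $g\geq2$. For $R\geq1$ there is a continuous function $(x,y)\mapsto f_x(y)$ on $\bS\times\bS$ such that each $f_x$ is Lipschitz and vanishes outside of $B_R(x)$, and
\[
\int_{\bS}f_x(y)^2\,dx=1\quad\text{for all }y,\qquad\int_{\bS}\int_{\bS}|\nabla f_x(y)|^2\,dy\,dx\leq\left(\frac14+\frac{\pi^2}{R^2}\right)\area(\bS).
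\]
\end{lemm}
\begin{proof}
Let $\lambda=\frac14+\frac{\pi^2}{R^2}$. Let $\phi(t)$ be a multiple of $e^{-t/2}\sin(\pi t/R)$ on $[0,R]$, and zero for $t\geq R$, normalized by $2\pi\int\phi^2\sinh t\,dt=1$. On $[0,R]$ we have $\phi''+\phi'=-\lambda\phi$. Integrating by parts twice,
\begin{align*}
\int_0^R(\phi')^2\sinh t\,dt&=\lambda\int_0^R\phi^2\sinh t\,dt-\int_0^R\phi\phi'e^{-t}\,dt\\
&=\lambda\int_0^R\phi^2\sinh t\,dt-\frac12\int_0^R\phi^2e^{-t}\,dt\leq\frac\lambda{2\pi}.
\end{align*}
Write $\bS=\HH^2/\Gamma$. For lifts $\tilde x,\tilde y$ of $x,y$, set
\[
f_x(y):=\Big(\sum_{\sigma\in\Gamma}\phi\big(d(\sigma\tilde x,\tilde y)\big)^2\Big)^{1/2}.
\]
The sum is locally finite and independent of the lifts. By Cauchy--Schwarz,
\[
|\nabla f_x(y)|^2\leq\sum_{\sigma\in\Gamma}\phi'\big(d(\sigma\tilde x,\tilde y)\big)^2
\]
for almost every $y$. Integrating either sum over $x\in\bS$ unfolds it to an integral over $\HH^2$. The first gives $1$, and the second gives at most $\lambda$.
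\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conformal}]
If $k=0$, the test function $1$ shows that $\mu=0$. So we may assume that $k\geq1$. If $g\leq1$, then $\bS$ is a ball of radius $1$, and Lemma \ref{lemm:local} gives $\mu(\bS)<(k+1)T\leq2Tk$.

Suppose that $g\geq2$. Let $\Omega$ be as in Corollary \ref{coro:split}, let $U'$ equal $U$ off $\Omega$ and $0$ on $\Omega$, and let $\mu'=U'dA$. We may assume that $\mu'\neq0$. Since $U'\leq U$, we have $\Index(\Delta+U')\leq k$. On the one hand, Lemma \ref{lemm:family} and Gauss--Bonnet give
\begin{equation}\label{eq:upper}
\int_{\bS}Q_{U'}(f_x)\,dx\leq4\pi\left(\frac14+\frac{\pi^2}{R^2}\right)(g-1)-\mu'(\bS).
\end{equation}
On the other hand, each function $\psi_j$ from Lemma \ref{lemm:weighted} satisfies
\[
\int_{\bS}\left(\int f_x\psi_j\,d\mu'\right)^2dx\leq\int_{\bS}\mu'(B_R(x))\int f_x^2\psi_j^2\,d\mu'\,dx\leq Ce^{2R}\int\psi_j^2\,d\mu'=Ce^{2R}.
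\]
Here we used Cauchy--Schwarz on the support of $f_x$, Corollary \ref{coro:split}, and $\int f_x(y)^2\,dx=1$. Thus the left side of \eqref{eq:upper} is at least $-Ce^{2R}k$. Adding the bound $\mu(\Omega)\leq Ck$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof1}

Let $k=\Index(L)$. By Proposition \ref{prop:ends}, $\Sigma$ has finite conformal type, so $\chi(\Sigma)=2-2g-r$. Apply Proposition \ref{prop:conformal} to the potentials provided by Proposition \ref{prop:ends}, and let $\epsilon\to0$. For all $R\geq1$, we obtain
\[
4\pi a(g-1)+2\pi ar+\int_\Sigma W\leq4\pi\left(\frac14+\frac{\pi^2}{R^2}\right)(g-1)_++Ce^{2R}k.
\]
Choose $R=\max\big\{1,\pi\sqrt2\,(a-\frac14)^{-1/2}\big\}$, so that $\pi^2/R^2\leq\frac12(a-\frac14)$. Considering $g=0$ and $g\geq1$ separately, we find
\[
2\pi\left(a-\frac14\right)g+2\pi ar+\int_\Sigma W\leq Ce^{2R}k+4\pi a.
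\]
Since $2\pi a>1$, the theorem follows with
\[
c(a)=\frac{\min\{1,\,2\pi(a-\frac14)\}}{\max\{Ce^{2R},\,4\pi a\}}.
\]

\section{Proof of Theorem \ref{theo:aniso}}\label{sec:proof2}

We regard $A=A(\nu)$ as an endomorphism of $T\Sigma=\nu^\perp$. The surface is $F$-minimal when $\tr(AS)=0$, and the second variation is then
\[
Q_F(f)=\int_\Sigma\langle A\nabla f,\nabla f\rangle-\tr(AS^2)f^2;
\]
see, e.g., \cite{Win}. By definition, $\Index(\Sigma)$ is the index of $Q_F$ on $C^\infty_c(\Sigma)$. In a basis of principal directions, the equation reads $A_{11}\kappa_1+A_{22}\kappa_2=0$. Hence $K\leq0$ and $\tr(AS^2)=-K\tr A$. In particular, $|S|^2$ is bounded by a multiple of $|K|$, and
\begin{equation}\label{eq:second-var}
Q_F(f)=\int_\Sigma\langle A\nabla f,\nabla f\rangle-(\tr A)|K|f^2.
\end{equation}

Let $k=\Index(\Sigma)$, which we may assume to be finite, and let $\tau=\frac1{4\pi}\int_\Sigma|K|$. By Huber's theorem \cite{Hub}, $\Sigma$ has finite conformal type. By the Cohn-Vossen inequality (or Gauss--Bonnet, if $\Sigma$ is closed),
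\begin{equation}\label{eq:CV}
\tau\geq g-1+\frac r2,\qquad\text{and so}\qquad\tau\geq(g-1)_+.
\end{equation}

We first compute the integral of the potential. Let $\omega$ be the area form of $\SS^2$. Since $\tr A=\Delta_{\SS^2}F+2F$, there is a smooth $1$-form $\beta$ on $\SS^2$ with $d\beta=(\tr A-2\overline F)\,\omega$. Let $\chi_j\to1$ be logarithmic cutoff functions on $\Sigma$, with $0\leq\chi_j\leq1$ and $\int|\nabla\chi_j|^2\to0$. As $\nu^*\omega=K\,dA$, Stokes' theorem gives
\[
\left|\int_\Sigma\chi_j(\tr A-2\overline F)K\right|=\left|\int_\Sigma d\chi_j\wedge\nu^*\beta\right|\leq\sup|\beta|\,\|\nabla\chi_j\|_{L^2}\|S\|_{L^2}\to0.
\]
Therefore
\begin{equation}\label{eq:mass}
\int_\Sigma(\tr A)|K|=8\pi\overline F\tau.
\end{equation}

Next, we change the conformal structure. Consider the metric $h=\langle A^{-1}\cdot,\cdot\rangle$ on $\Sigma$. It is bi-Lipschitz to the induced metric, so each end is still an annulus of infinite modulus. Thus $(\Sigma,h)$ has finite conformal type. We have $dA=\sqrt{\det A}\,dA_h$ and $|df|_h^2=\langle A\nabla f,\nabla f\rangle$. With $D=\max_{\SS^2}\sqrt{\det A}$, it follows from \eqref{eq:second-var} that
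\[
Q_F(f)\leq D\int_\Sigma\left(|df|_h^2-Vf^2\right)dA_h,\qquad\text{where}\quad V\,dA_h:=\frac{(\tr A)|K|}{D}\,dA.
\]
Hence $\Index(\Delta_h+V)\leq k$. By \eqref{eq:mass}, $\int V\,dA_h=\pi\theta\tau$, where $\theta=\theta(F)$. Proposition \ref{prop:conformal} now gives
\[
\pi\theta\tau\leq\pi\left(1+\frac{4\pi^2}{R^2}\right)(g-1)_++Ce^{2R}k.
\]
Taking $R=1$ proves the last assertion of the theorem. If $\theta>1$, choose $R\geq1$ with $4\pi^2/R^2\leq\frac12(\theta-1)$. Using \eqref{eq:CV}, we obtain
\[
\frac\pi2(\theta-1)\,\tau\leq Ce^{2R}k,
\]
which, together with \eqref{eq:CV}, is the first assertion.

\end{document}
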